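\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title[Keller--Segel systems with bounded interaction potential]{On Fully Parabolic Keller--Segel Systems in Higher Dimensions: No Blow-up without Blow-up of the Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

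\begin{abstract}
We study the fully parabolic Keller--Segel system with a nondecreasing concave interaction potential $\beta(v)$ in a bounded domain of $\R^n$, $n\geq3$. A linear $\beta$ gives the classical model. We prove that the maximum of the cell density is at most a triple exponential of the maximum of $\beta(v)$. No smallness, symmetry or convexity of the domain is assumed. For the classical model, it follows that the signal is unbounded near every blow-up point of the density, and that its maximum grows at least like $\ln\ln\ln\frac1{T-t}$ at a finite blow-up time $T$. For bounded $\beta$, such as the receptor law of arbitrary strength, all solutions are global and bounded in every dimension. The proof combines a local energy estimate, which is coercive because $\beta(v)$ is bounded, with a count of the scales at which the system is far from two decoupled heat equations.
\end{abstract}

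\maketitle
\tableofcontents

\section{Introduction}
We consider a population of cells that produces a chemical signal and moves toward higher concentrations of it. The system is
\begin{equation}\label{sys}
\begin{cases}
\partial_tu=\dv\big(\nabla u-u\nabla\beta(v)\big),\\
\tau\partial_tv=\Delta v-v+\beta'(v)u,
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$, where $\Omega\subset\R^n$, $n\geq3$, is a bounded domain with smooth boundary and $\tau>0$. We impose the conditions
\begin{equation}\label{bic}
\begin{cases}
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),\\
u|_{t=0}=u_0,\quad v|_{t=0}=v_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal. For $\beta(s)=s$, system \eqref{sys} is the classical Keller--Segel model \cite{KS},
\begin{equation}\label{KS}
\partial_tu=\Delta u-\dv(u\nabla v),\qquad \tau\partial_tv=\Delta v-v+u,
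\end{equation}
which has solutions that blow up in finite time. The question we settle is whether the density $u$ can blow up while the signal $v$ stays bounded.

\subsection{Description of the model}
The function $\beta$ is the interaction potential, and $\beta'$ is the chemotactic sensitivity. We take $\beta$ nondecreasing and concave, so that cells respond less as the signal increases. Besides the linear case, the standard example is the receptor law $\beta(s)=\chi s/(1+s)$ with $\chi>0$. The factor $\beta'(v)$ also appears in the production term, and this makes \eqref{sys} a gradient flow. Smooth solutions have the following two properties.

(1) \emph{Conservation of mass}. For all $t>0$,
\begin{equation}\label{mass}
\int_\Omega u(t)\,\dd x=\int_\Omega u_0\,\dd x=:M.
\end{equation}

(2) \emph{Dissipation of the free energy}. For all $t>0$,
\begin{equation}\label{energy}
\frac{\dd}{\dd t}\int_\Omega\Big(u(\ln u-1)-u\beta(v)+\frac12|\nabla v|^2+\frac12v^2\Big)\dd x
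+\int_\Omega\Big(u|\nabla(\ln u-\beta(v))|^2+\tau|\partial_tv|^2\Big)\dd x=0.
\end{equation}

If the term $-v$ is dropped, the equations are invariant under $(u,v)\mapsto(r^2u,v)(rx,r^2t)$. A bound on $\beta(v)$ is therefore critical in every dimension. The mass and the free energy are critical for $n=2$ and supercritical for $n\geq3$.

\subsection{Related literature}
In the plane, \eqref{KS} has a critical mass \cite{GZ,NSY}, and finite-time blow-up of $u$ forces blow-up of $v$ \cite{NSS}. For $n\geq3$, blow-up occurs for arbitrarily small mass \cite{W13}; see \cite{LZ} for recent sufficient conditions. The known continuation criteria in these dimensions are stated in terms of the density. They include a bound in $L^p$ with $p>n/2$ \cite[Lemma 3.2]{BBTW}, equi-integrability of $u^{n/2}$ \cite{Cao}, and a local smallness condition on $(T-t)u$ \cite{MS}. We know of no earlier proof that a bound on $v$, of arbitrary size, excludes blow-up when $n\geq3$.

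System \eqref{sys} with nonlinear $\beta$ was studied in planar domains by Post \cite{Post}; see also the survey \cite{Hor}. In higher dimensions, signal-dependent sensitivities and bounded signals are usually treated through the integrals $\int_\Omega u^p\phi(v)\,\dd x$; see \cite{W10,TaoY,MY} for related models. This method has a built-in size restriction. For $\tau=1$ and $\phi=\psi^{1-p}$, the gradient terms in the time derivative of this integral form a nonpositive quadratic form exactly when
$$
\psi''+\frac p4(\beta')^2\psi\leq0.
$$
By Sturm's comparison theorem, there is no positive solution $\psi$ if $\beta'$ is large on a given interval. The method thus covers neither large bounded signals in \eqref{KS} nor the receptor law with large $\chi$.

Our starting point is the work of Giorgini, He and Wu \cite{GHW}. They couple the first equation of \eqref{sys} to a Navier--Stokes/Cahn--Hilliard system, where a singular potential confines the phase field to $[-1,1]$ (see also \cite{RSS}). Their key idea is that a bounded interaction potential cannot compete with the entropy $u\ln u$. The free energy is then coercive, and testing the equation for the potential turns the dissipation into separate bounds on the density and the potential. They conclude that the density does not blow up in two dimensions. Their argument relies on the Trudinger--Moser inequality and a logarithmic Gagliardo--Nirenberg inequality, both of which are planar tools.

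The closest results in higher dimensions are those of Shi, Wang and Yang \cite{SWY1,SWY2}, who prove global regularity for large data when the signal is \emph{consumed}. They combine a heat-kernel representation of the bounded signal, a local entropy estimate that is uniform under normalization of the density, and $\varepsilon$-regularity. Our proof shares the first two ingredients. The difference is that consumption weakens aggregation, whereas production reinforces it. In particular, the dissipation in \eqref{energy} vanishes on every steady state, however concentrated it is.

\subsection{Summary of results and proof strategies}
For every $n\geq3$, every $\tau>0$ and initial data of any size, we prove the following.
\begin{itemize}
\item[(1)] The density is bounded by an explicit function of $\sup\beta(v)$ (Theorem \ref{thm-main}).
\item[(2)] The density and the signal have the same blow-up points (Theorem \ref{thm-local}).
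\item[(3)] At a finite blow-up time of \eqref{KS}, the signal diverges at least at a triple-logarithmic rate (Corollary \ref{cor-rate}).
\item[(4)] If $\beta$ is bounded, or grows slowly enough, all solutions are global and bounded (Corollary \ref{cor-global}).
\end{itemize}

We first carry out the idea of \cite{GHW} on small parabolic cylinders. A bound $\beta(v)\leq B$ makes the local free energy nonnegative. Testing the signal equation with $u\beta'(v)\ee^{-2\beta(v)}$ then converts the dissipation into bounds on $\beta'(v)u$ and $\nabla\sqrt u$, at the price of a factor $\ee^{CB}$. This test function takes the place of the planar inequalities. The resulting estimate is linear in the scale-invariant quantity
$$
E(r)=r^{-n}\iint_{Q_r}\big(u+|\nabla v|^2+v^2\big)\,\dd x\,\dd t,
$$
so it holds whether $E(r)$ is small or large.

Next, we compare $(u,v)$ with solutions of two decoupled heat equations. This gives decay of $E$ from one scale to the next, provided that the coupling terms are small on average. Such decay iterations are classical in partial regularity theory \cite{CKN}, but here $E$ itself need not be small.

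Finally, $1-\ee^{-\beta(v)}$ is a bounded supersolution of a heat equation, and its source dominates the coupling terms. Hence the decay can fail only at a bounded number of scales. Finding good scales by means of a bounded supersolution is a device from the theory of harmonic maps \cite{GH}. The proof uses no compactness argument, which is why it yields a rate.

\section{Main Results}

\subsection{Preliminaries}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. For $x_0\in\Ob$, $z_0=(x_0,t_0)$ and $0<r\leq1$, set
$$
\Omega_r(x_0)=\Omega\cap B_r(x_0),\qquad Q_r=Q_r(z_0)=\Omega_r(x_0)\times(t_0-r^2,t_0).
$$
We omit $\dd x$ and $\dd t$ from integrals when no confusion can arise, and we fix
$$
p=1+\frac2n\leq\frac53.
$$
The letter $C$ denotes constants that depend only on $n$, $\Omega$ and $\tau$. Given $B\geq0$, the letter $A$ denotes constants of the form $C\ee^{CB}$. Constants denoted by $K$ may also depend on $\beta$, $u_0$ and $v_0$. All of them may change from line to line.

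H\"older's inequality and the embedding $H^1(\Omega)\subset L^{2n/(n-2)}(\Omega)$ give, for every time interval $I$,
\begin{equation}\label{sob}
\int_I\int_\Omega|w|^{2p}\leq C\Big(\sup_{t\in I}\|w(t)\|_2^2+\int_I\|w\|_{H^1(\Omega)}^2\Big)^p.
\end{equation}

Let $G(t,x,y)=G(t,y,x)$ be the kernel of the Neumann heat semigroup $\ee^{t\Delta}$. We use the classical Gaussian estimates; see \cite{GSC} for \eqref{G1} and \cite{Mora} for \eqref{G2}.

\begin{lemma}\label{lem-kernel}
For $x,y\in\Ob$ and $0<t\leq\max\{1,1/\tau\}$,
\begin{gather}
C^{-1}t^{-\frac n2}\ee^{-C|x-y|^2/t}\leq G(t,x,y)\leq Ct^{-\frac n2}\ee^{-|x-y|^2/(Ct)},\label{G1}\\
|\nabla_xG(t,x,y)|\leq Ct^{-\frac{n+1}2}\ee^{-|x-y|^2/(Ct)}\leq C\big(|x-y|+\sqrt t\big)^{-n-1}.\label{G2}
\end{gather}
\end{lemma}

We also need two local estimates for linear equations. The Appendix derives them from Moser's local maximum principle.

\begin{lemma}\label{lem-local}
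Let $x_0\in\Ob$ and $0<r\leq1$.

(1) Let $w$ be a bounded weak solution of $\partial_tw=\dv(\nabla w-wa)$ in $Q_r$, with zero flux through $\partial\Omega\cap B_r(x_0)$, where $|a|\leq1/r$. Then
$$
\sup_{Q_{r/2}}|w|\leq Cr^{-n-2}\iint_{Q_r}|w|.
$$

(2) Let $w$ be a weak solution of $\tau\partial_tw=\Delta w-w$ in $Q_r$, with $\partial_\nu w=0$ on $\partial\Omega\cap B_r(x_0)$ and with $w$, $\nabla w$ bounded. Then
$$
\sup_{Q_{r/2}}\big(|\nabla w|^2+w^2\big)\leq Cr^{-n-2}\iint_{Q_r}\big(|\nabla w|^2+w^2\big).
$$
\end{lemma}

\subsection{Statement of results}
We assume the following.
\begin{itemize}
\item[(H1)] $\beta\in C^\infty([0,\infty))$ satisfies $\beta(0)=0$, $\beta'\geq0$ and $\beta''\leq0$.
\item[(H2)] $u_0\in C(\Ob)$ and $v_0\in W^{1,\infty}(\Omega)$ are nonnegative, and $u_0\not\equiv0$.
\end{itemize}
Set $\chi=\beta'(0)$. By concavity,
\begin{equation}\label{conc}
0\leq\beta'(s)\leq\chi,\qquad s\beta'(s)\leq\beta(s),\qquad\forall\,s\geq0.
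\end{equation}

The local theory is standard. Fix $q_0\in(n,\infty)$. There are $\Tm\in(0,\infty]$ and a unique solution of \eqref{sys}--\eqref{bic} with
$$
u,v\in C(\Ob\times[0,\Tm))\cap C^\infty(\Ob\times(0,\Tm)),\qquad v\in L^\infty_{\rm loc}([0,\Tm);W^{1,q_0}(\Omega)).
$$
It satisfies $v\geq0$, and $u>0$ in $\Ob\times(0,\Tm)$. If $\Tm<\infty$, then $\|u(t)\|_\infty+\|v(t)\|_{W^{1,q_0}(\Omega)}$ is unbounded as $t\uparrow\Tm$. See \cite[Lemma 3.1]{BBTW}, whose fixed-point argument does not depend on the value of $\tau$. Smoothness and strict positivity follow from Schauder theory and the strong maximum principle. From now on, $(u,v)$ denotes this solution.

With $g=\beta'(v)u$, Duhamel's formula reads
\begin{equation}\label{duh}
v(t)=\ee^{\frac{t-s}\tau(\Delta-1)}v(s)+\frac1\tau\int_s^t\ee^{\frac{t-t'}\tau(\Delta-1)}g(t')\,\dd t',\qquad 0\leq s<t<\Tm.
\end{equation}
Let $N(t)=1+\sup_{s\leq t}\|u(s)\|_\infty$. From \eqref{duh}, \eqref{mass}, \eqref{G2} and \eqref{conc} we obtain
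\begin{equation}\label{basic}
\|v(t)\|_1\leq\|v_0\|_1+\chi M,\qquad\|v(t)\|_{W^{1,\infty}(\Omega)}\leq KN(t).
\end{equation}
In particular, $\Tm=\infty$ whenever $u$ is bounded on $\Omega\times(0,\Tm)$.

Our first theorem bounds the density in terms of the interaction potential alone.

\begin{theorem}[Control of the density by the interaction potential]\label{thm-main}
Let $n\geq3$ and $\tau>0$, and assume (H1)--(H2). Set
$$
B(t)=\sup_{0\leq s\leq t}\|\beta(v(s))\|_\infty.
$$
There is $K=K(n,\Omega,\tau,\beta,u_0,v_0)$ such that
\begin{equation}\label{main}
\|u(t)\|_\infty\leq\exp\exp\exp\big(K(1+B(t))\big),\qquad\forall\,t\in[0,\Tm).
\end{equation}
In particular, if $\beta(v)$ is bounded on $\Omega\times(0,\Tm)$, then the solution is global and bounded.
\end{theorem}

The second theorem is a local version, valid for blow-up in finite or infinite time.

\begin{definition}
A point $x_*\in\Ob$ is a \emph{blow-up point} of $w\in\{u,v\}$ if $w$ is unbounded on $\Omega_\rho(x_*)\times(0,\Tm)$ for every $\rho>0$.
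\end{definition}

\begin{theorem}[Simultaneous blow-up]\label{thm-local}
Under the assumptions of Theorem \ref{thm-main}, $u$ and $v$ have the same blow-up points.
\end{theorem}

\begin{corollary}[The classical Keller--Segel system]\label{cor-rate}
Let $n\geq3$ and $\tau>0$, and assume (H2). If the solution of \eqref{KS}, \eqref{bic} blows up at a finite time $T$, then there is $c>0$ such that
$$
\sup_{0\leq s\leq t}\|v(s)\|_\infty\geq c\ln\ln\ln\frac1{T-t}\qquad\text{for all }t<T\text{ close to }T.
$$
\end{corollary}

\begin{corollary}[Global boundedness for saturating potentials]\label{cor-global}
In addition to the assumptions of Theorem \ref{thm-main}, suppose that $\beta(s)=o(\ln\ln\ln s)$ as $s\to\infty$. Then $\Tm=\infty$ and
$$
\sup_{t\geq0}\big(\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}(\Omega)}\big)<\infty.
$$
This applies to every bounded $\beta$ satisfying (H1), and in particular to $\beta(s)=\chi s/(1+s)$ for all $\chi>0$.
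\end{corollary}

\begin{remark}
The triple exponential in \eqref{main} recalls Tao's bound for Navier--Stokes solutions with bounded critical norm \cite{TaoT}. We do not claim that it is optimal. The singular steady state $u=2(n-2)|x|^{-2}$, $v=-2\ln|x|$ of \eqref{KS} without degradation suggests a single exponential.
\end{remark}

\begin{remark}
The energy law \eqref{energy} is essential to the proof. Our results do not cover the variant of \eqref{sys} in which $\beta$ is nonlinear and the production term is $u$ instead of $\beta'(v)u$.
\end{remark}

\section{Local Estimates from the Energy Law}\label{sec-energy}

Let $B\geq0$. We call a cylinder $Q_r(z_0)$ \emph{$B$-admissible} if
$$
x_0\in\Ob,\qquad0<r\leq1,\qquad r^2<t_0<\Tm,\qquad\beta(v)\leq B\ \text{ in }Q_r(z_0).
$$
The solution is smooth on the closure of such a cylinder, and $u$ is positive there. Smaller cylinders with the same vertex $z_0$ are again $B$-admissible. We define
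\begin{equation}\label{defE}
E(r)=r^{-n}\iint_{Q_r}\big(u+|\nabla v|^2+v^2\big),\qquad m=r^{-2}E(r)>0,
\end{equation}
so that the integral in \eqref{defE} equals $mr^{n+2}$. Recall that $g=\beta'(v)u$.

\begin{proposition}\label{prop-energy}
If $Q_r(z_0)$ is $B$-admissible, then
\begin{align}
\iint_{Q_{r/2}}\big(g^2+u|\nabla\beta(v)|^2\big)&\leq Amr^n,\label{en1}\\
\iint_{Q_{r/2}}u^p&\leq Am^pr^{n+2}.\label{en2}
\end{align}
\end{proposition}

\begin{proof}
Choose a smooth $\zeta:\R^n\times\R\to[0,1]$ that equals $1$ on $Q_{r/2}$, vanishes for $|x-x_0|\geq r$ and for $t\leq t_0-r^2$, and satisfies $|\nabla\zeta|^2+|\partial_t\zeta|\leq Cr^{-2}$. Put $\eta=\zeta^6$. Then
\begin{equation}\label{cut}
|\nabla\eta|^2+|\eta\,\partial_t\eta|\leq Cr^{-2}\zeta^{10}.
\end{equation}
In this proof, double integrals are taken over $Q_r$ and suprema in time over $(t_0-r^2,t_0)$. We set
$$
J=\iint\zeta^{10}u^{1+\frac1n}.
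$$

\textbf{Step 1. The localized energy inequality.} Define
$$
H=u\ln\frac um-u+m,\qquad\mu=\ln\frac um+B-\beta(v),\qquad F=H+u\big(B-\beta(v)\big)+\frac12|\nabla v|^2+\frac12v^2.
$$
We have $H\geq0$ and $H\geq u-2m$. Since $0\leq\beta(v)\leq B$ in $Q_r$, it follows that
\begin{equation}\label{Flow}
F\geq0,\qquad F\geq u-2m\qquad\text{in }Q_r.
\end{equation}
The elementary inequality $s|\ln s|+s\ln^2s\leq C(1+s^{1+1/n})$, applied with $s=u/m$, gives
\begin{equation}\label{Fup}
F+u\mu^2\leq C(1+B)^2\Big(u+|\nabla v|^2+v^2+m+m^{-\frac1n}u^{1+\frac1n}\Big)\qquad\text{in }Q_r.
\end{equation}

The first equation of \eqref{sys} is $\partial_tu=\dv(u\nabla\mu)$. Using also the second equation, we find
$$
\partial_tF=\mu\,\partial_tu+(v-g)\partial_tv+\nabla v\cdot\nabla\partial_tv
=\dv\big(\mu u\nabla\mu+\partial_tv\,\nabla v\big)-u|\nabla\mu|^2-\tau|\partial_tv|^2.
$$
The vector field under the divergence has zero normal component on $\partial\Omega$. We multiply by $\eta^2$, integrate over $\Omega$, and apply Young's inequality:
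$$
\frac{\dd}{\dd t}\int_\Omega\eta^2F+\frac12\int_\Omega\eta^2\big(u|\nabla\mu|^2+\tau|\partial_tv|^2\big)
\leq2\int_\Omega|\eta\,\partial_t\eta|F+2\int_\Omega|\nabla\eta|^2\Big(u\mu^2+\frac1\tau|\nabla v|^2\Big).
$$
Integrating in time from $t_0-r^2$ and using \eqref{defE} and \eqref{cut}--\eqref{Fup}, we obtain
\begin{equation}\label{step1}
\sup_t\int_\Omega\eta^2u+\iint\eta^2\big(u|\nabla\mu|^2+|\partial_tv|^2\big)\leq C(1+B)^2\big(mr^n+r^{-2}m^{-\frac1n}J\big).
\end{equation}

\textbf{Step 2. Coercivity of the dissipation.} Let $\omega=\ee^{-2\beta(v)}$, so that $\ee^{-2B}\leq\omega\leq1$ in $Q_r$. Since $\nabla u=u\nabla\mu+u\beta'(v)\nabla v$, we have
$$
\nabla(\omega g)=\omega\Big(u\beta'(v)\nabla\mu+u\big(\beta''(v)-\beta'(v)^2\big)\nabla v\Big).
$$
Because $\beta''\leq0$, this gives
$$
\nabla v\cdot\nabla(\omega g)\leq\omega u\,\nabla\beta(v)\cdot\nabla\mu-\omega u|\nabla\beta(v)|^2.
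$$
We test $g=\tau\partial_tv+v-\Delta v$ with $\eta^2\omega g$. By \eqref{conc} we have $vg\leq Bu$ in $Q_r$, and therefore
$$
\int_\Omega\eta^2\omega\big(g^2+u|\nabla\beta(v)|^2\big)
\leq\int_\Omega\eta^2\omega\big(\tau g\,\partial_tv+u\nabla\beta(v)\cdot\nabla\mu+Bu\big)+2\int_\Omega\eta\,\omega u\,\nabla\eta\cdot\nabla\beta(v).
$$
Young's inequality now yields
\begin{equation}\label{step2}
\frac12\ee^{-2B}\int_\Omega\eta^2\big(g^2+u|\nabla\beta(v)|^2\big)
\leq\int_\Omega\eta^2\Big(\frac{\tau^2}2|\partial_tv|^2+u|\nabla\mu|^2+Bu\Big)+4\int_\Omega u|\nabla\eta|^2.
\end{equation}

\textbf{Step 3. Absorption of $J$.} Let $w=\eta\sqrt u$. Then
$$
|\nabla w|^2\leq\eta^2u|\nabla\mu|^2+\eta^2u|\nabla\beta(v)|^2+2u|\nabla\eta|^2.
$$
Consider the finite quantity
$$
X=\sup_t\|w\|_2^2+\iint\big(|\nabla w|^2+w^2\big)+\iint\eta^2\big(g^2+u|\nabla\beta(v)|^2\big).
$$
By \eqref{step1}, \eqref{step2} and $r\leq1$,
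\begin{equation}\label{X}
X\leq A\big(mr^n+r^{-2}m^{-\frac1n}J\big).
\end{equation}
We have $1+\frac1n=\frac{1+p}2$. Also $\zeta^{20}u^p\leq w^{2p}$, because $12p\leq20$. The Cauchy--Schwarz inequality and \eqref{sob} give
$$
J\leq\Big(\iint u\Big)^{\frac12}\Big(\iint w^{2p}\Big)^{\frac12}\leq C\big(mr^{n+2}\big)^{\frac12}X^{\frac p2}.
$$
Put $Y=X/(mr^n)$. Since $np=n+2$, all powers of $m$ and $r$ cancel in \eqref{X}, and we are left with
$$
Y\leq A\big(1+Y^{\frac p2}\big).
$$
As $p/2\leq5/6$, we conclude that $Y\leq A$, with a new constant $A$. This proves \eqref{en1}. Finally, \eqref{sob} gives $\iint w^{2p}\leq CX^p\leq Am^pr^{n+2}$, which proves \eqref{en2}.
\end{proof}

\section{Decay Estimates by Comparison with Decoupled Systems}\label{sec-decay}

For $\kappa\in(0,1)$, we measure the coupling at scale $r$ by
$$
D_\kappa(r)=r^{-n}\int_{t_0-r^2}^{t_0-\kappa r^2}\int_{\Omega_r(x_0)}\big(\beta'(v)^2u+|\nabla\beta(v)|^2\big).
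$$
The top layer of the cylinder is left out because the backward heat kernel with pole $z_0$ has no positive lower bound there. Proposition \ref{prop-energy} will take care of this layer.

\subsection{Decay at a scale with weak coupling}

\begin{proposition}\label{prop-decay}
Let $Q_r(z_0)$ be $B$-admissible, let $\kappa\in(0,1)$, and assume that $D_\kappa(r)\leq\kappa$. Then
\begin{equation}\label{decay}
E(\sigma r)\leq\Big(C_1\sigma^2+A_1\sigma^{-n}\kappa^{\frac1{2n+4}}\Big)E(r),\qquad\forall\,\sigma\in\Big(0,\frac14\Big].
\end{equation}
Here $C_1$ depends only on $n$, $\Omega$ and $\tau$, and $A_1=C\ee^{CB}$.
\end{proposition}

\begin{proof}
Write $Q=Q_{r/2}$, $I=(t_0-r^2/4,t_0)$ and $f=u\nabla\beta(v)$. The top layer $\Sigma=Q\cap\{t\geq t_0-\kappa r^2\}$ satisfies $|\Sigma|\leq C\kappa r^{n+2}$.

\textbf{Step 1. The chemotactic flux.} Let
$$
S=\Sigma\cup\big\{(x,t)\in Q:\ |\nabla\beta(v)|>\kappa^{\frac14}r^{-1}\big\}.
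$$
Chebyshev's inequality and $D_\kappa(r)\leq\kappa$ give $|S|\leq C\kappa^{1/2}r^{n+2}$. Since $1-\frac1p=\frac2{n+2}$, H\"older's inequality and \eqref{en2} imply
$$
\iint_Su\leq A\kappa^{\frac1{n+2}}mr^{n+2}.
$$
Splitting $Q$ into $Q\setminus S$ and $S$, and using \eqref{en1}, we get
\begin{equation}\label{flux}
\iint_Q|f|\leq\kappa^{\frac14}mr^{n+1}+\Big(\iint_Su\Big)^{\frac12}\Big(\iint_Qu|\nabla\beta(v)|^2\Big)^{\frac12}\leq A\kappa^{\frac1{2n+4}}mr^{n+1}.
\end{equation}

\textbf{Step 2. The production term.} By the Cauchy--Schwarz inequality and \eqref{en1},
$$
\iint_Qg\leq\Big(\iint_{Q\setminus\Sigma}\beta'(v)^2u\Big)^{\frac12}\Big(\iint_Qu\Big)^{\frac12}+|\Sigma|^{\frac12}\Big(\iint_Qg^2\Big)^{\frac12}\leq A\kappa^{\frac12}m^{\frac12}r^{n+1}.
$$
Let $q=\frac{2(n+2)}{n+4}$ be the conjugate exponent of $2p$. Then $\frac1q=\theta+\frac{1-\theta}2$ with $\theta=\frac2{n+2}$. Interpolating between the last estimate and \eqref{en1}, we find
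\begin{equation}\label{prod}
\|g\|_{L^q(Q)}^2\leq\|g\|_{L^1(Q)}^{2\theta}\|g\|_{L^2(Q)}^{2(1-\theta)}\leq A\kappa^{\frac2{n+2}}mr^{n+2}.
\end{equation}

\textbf{Step 3. The decoupled problems.} Let $u_2$ and $v_2$ be the weak solutions in $\Omega\times I$ of
$$
\partial_tu_2=\dv\big(\nabla u_2-f\mathbf 1_Q\big),\qquad\tau\partial_tv_2=\Delta v_2-v_2+g\mathbf 1_Q,
$$
with zero flux through $\partial\Omega$ and zero data at time $t_0-r^2/4$. The functions $f\mathbf 1_Q$ and $g\mathbf 1_Q$ are bounded, and hence so are $u_2$, $v_2$ and $\nabla v_2$. We have
$$
u_2(x,t)=\int_{t_0-r^2/4}^t\int_\Omega\nabla_yG(t-s,x,y)\cdot(f\mathbf 1_Q)(y,s)\,\dd y\,\dd s.
$$
By \eqref{G2} and the symmetry of $G$, we have $\int_\Omega|\nabla_yG(t,x,y)|\,\dd x\leq Ct^{-1/2}$. Thus
$$
\int_I\int_\Omega|u_2|\leq Cr\iint_Q|f|.
$$
Next, let $Z=\sup_I\|v_2\|_2^2+\int_I\|v_2\|_{H^1(\Omega)}^2$. Testing the equation for $v_2$ with $v_2$ and using \eqref{sob}, we get
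$$
Z\leq C\|g\|_{L^q(Q)}\|v_2\|_{L^{2p}(\Omega\times I)}\leq C\|g\|_{L^q(Q)}Z^{\frac12},
$$
so that $Z\leq C\|g\|_{L^q(Q)}^2$. Together with \eqref{flux} and \eqref{prod}, these two bounds give
\begin{equation}\label{rem}
\mathcal R:=\iint_Q\big(|u_2|+|\nabla v_2|^2+v_2^2\big)\leq A\kappa^{\frac1{2n+4}}r^nE(r).
\end{equation}

The differences $u_1=u-u_2$ and $v_1=v-v_2$ solve $\partial_tu_1=\Delta u_1$ and $\tau\partial_tv_1=\Delta v_1-v_1$ in $Q$. Both satisfy the homogeneous Neumann condition on $\partial\Omega\cap B_{r/2}(x_0)$. Lemma \ref{lem-local} therefore yields
$$
\sup_{Q_{r/4}}\big(|u_1|+|\nabla v_1|^2+v_1^2\big)\leq Cr^{-n-2}\big(r^nE(r)+\mathcal R\big).
$$
For $\sigma\leq1/4$ we have $Q_{\sigma r}\subset Q_{r/4}$ and $|Q_{\sigma r}|\leq C(\sigma r)^{n+2}$. Hence
$$
E(\sigma r)\leq C\sigma^2\big(E(r)+r^{-n}\mathcal R\big)+2\sigma^{-n}r^{-n}\mathcal R.
$$
Inserting \eqref{rem} proves \eqref{decay}.
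\end{proof}

\subsection{Counting the scales with strong coupling}

\begin{lemma}\label{lem-count}
Let $Q_R(z_0)$ be $B$-admissible, let $\kappa\in(0,1)$ and $\sigma\in(0,1/4]$, and set $r_k=\sigma^kR$. Then
$$
\sum_{k=0}^\infty D_\kappa(r_k)\leq C\kappa^{-1}\ee^{B}\ee^{C/\kappa}.
$$
\end{lemma}

\begin{proof}
The function $\Theta=1-\ee^{-\beta(v)}$ takes values in $[0,1]$ throughout $\Omega\times(0,\Tm)$, and $\partial_\nu\Theta=0$ on the boundary. A direct computation gives
$$
\tau\partial_t\Theta-\Delta\Theta=\ee^{-\beta(v)}\Big(\beta'(v)^2u+\big(\beta'(v)^2-\beta''(v)\big)|\nabla v|^2-v\beta'(v)\Big).
$$
By \eqref{conc}, $v\beta'(v)\ee^{-\beta(v)}\leq\beta(v)\ee^{-\beta(v)}\leq1$. Since also $\beta''\leq0$, we obtain
$$
\tau\partial_t\Theta-\Delta\Theta\geq W-1,\qquad W:=\ee^{-\beta(v)}\big(\beta'(v)^2u+|\nabla\beta(v)|^2\big)\geq0.
$$
We evaluate Duhamel's formula for $\Theta$ at $z_0$, starting from time $t_0-R^2$. Since $0\leq\Theta\leq1$ and $R\leq1$, this gives
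\begin{equation}\label{kato}
\int_{t_0-R^2}^{t_0}\int_\Omega G\Big(\frac{t_0-t}\tau,x_0,y\Big)W(y,t)\,\dd y\,\dd t\leq\tau+1.
\end{equation}
On the set $\Omega_{r_k}(x_0)\times(t_0-r_k^2,t_0-\kappa r_k^2)$, the lower bound in \eqref{G1} shows that the kernel in \eqref{kato} is at least $C^{-1}r_k^{-n}\ee^{-C/\kappa}$. On the same set, $\ee^{-\beta(v)}\geq\ee^{-B}$. Finally, each $t$ lies in at most $1+\ln(1/\kappa)\leq1/\kappa$ of the intervals $(t_0-r_k^2,t_0-\kappa r_k^2)$. Summing over $k$ and using \eqref{kato} proves the lemma.
\end{proof}

\subsection{A pointwise bound for the signal gradient}

\begin{proposition}\label{prop-grad}
If $Q_R(z_0)$ is $B$-admissible, then
\begin{equation}\label{grad}
|\nabla v(z_0)|\leq\chi R^{-1}E(R)\exp\exp\exp\big(C(1+B)\big)+CR^{-n-1}\big(\|v_0\|_1+\chi M\big).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. Decay of $E$ at all scales.} With the constants of Proposition \ref{prop-decay}, fix $\sigma\in(0,1/4]$ such that $C_1\sigma^2\leq\frac12\sigma^{3/2}$. This choice depends only on $n$, $\Omega$ and $\tau$. We may assume that $A_1\geq1$, and we define $\kappa\in(0,1)$ by
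$$
A_1\sigma^{-n}\kappa^{\frac1{2n+4}}=\frac12\sigma^{\frac32}.
$$
Then $1/\kappa\leq C\ee^{CB}$.

Let $r_k=\sigma^kR$. Call $k\geq0$ \emph{good} if $D_\kappa(r_k)\leq\kappa$, and \emph{bad} otherwise. By Lemma \ref{lem-count}, the number $L$ of bad indices satisfies
$$
L\leq C\kappa^{-2}\ee^B\ee^{C/\kappa}\leq\exp\exp\big(C(1+B)\big).
$$
If $k$ is good, Proposition \ref{prop-decay} gives $E(r_{k+1})\leq\sigma^{3/2}E(r_k)$. For every $k$, the definition of $E$ gives $E(r_{k+1})\leq\sigma^{-n}E(r_k)$. Consequently,
\begin{equation}\label{morrey}
E(r_k)\leq\sigma^{-(n+\frac32)L}\sigma^{\frac{3k}2}E(R)\leq\sigma^{\frac{3k}2}E(R)\exp\exp\exp\big(C(1+B)\big),\qquad\forall\,k\geq0.
\end{equation}

\textbf{Step 2. The gradient of $v$.} We differentiate \eqref{duh} in $x$, with $s=t_0-R^2$ and $t=t_0$. By \eqref{G2} and $0\leq g\leq\chi u$,
$$
|\nabla v(z_0)|\leq CR^{-n-1}\|v(t_0-R^2)\|_1+C\chi\int_{t_0-R^2}^{t_0}\int_\Omega\frac{u(y,t)}{\big(|x_0-y|+\sqrt{t_0-t}\big)^{n+1}}\,\dd y\,\dd t.
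$$
The first term is estimated by \eqref{basic}. By \eqref{mass}, the part of the double integral outside $Q_R$ is at most $R^{-n-1}M$. On $Q_{r_k}\setminus Q_{r_{k+1}}$ we have $|x_0-y|+\sqrt{t_0-t}\geq\sigma r_k$. The part of the double integral inside $Q_R$ is therefore at most
$$
\sum_{k=0}^\infty(\sigma r_k)^{-n-1}r_k^nE(r_k)=\sigma^{-n-1}R^{-1}\sum_{k=0}^\infty\sigma^{-k}E(r_k).
$$
Inserting \eqref{morrey} and summing the series $\sum_k\sigma^{k/2}$, we obtain \eqref{grad}.
\end{proof}

\section{Proofs of the Main Results}

Throughout this section, $R_0=\frac12\min\{1,\Tm\}^{1/2}$. Since $3R_0^2<\Tm$, the solution is bounded on $\Omega\times[0,3R_0^2]$ by a constant $K$.

\subsection{Proof of Theorem \ref{thm-main}}
Fix $t\in[3R_0^2,\Tm)$ and let $B=B(t)$. Testing the signal equation with $v$ and using \eqref{conc}, we get
$$
\frac\tau2\frac{\dd}{\dd s}\|v(s)\|_2^2+\|\nabla v(s)\|_2^2+\|v(s)\|_2^2=\int_\Omega v\beta'(v)u\leq BM,\qquad0<s\leq t.
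$$
It follows that $\|v(s)\|_2^2\leq\|v_0\|_2^2+BM$, and then that
$$
\int_{t_0-R_0^2}^{t_0}\big(\|\nabla v\|_2^2+\|v\|_2^2\big)\leq K(1+B),\qquad\forall\,t_0\in[2R_0^2,t].
$$
Hence, for each $z_0\in\Ob\times[2R_0^2,t]$, the cylinder $Q_{R_0}(z_0)$ is $B$-admissible and $E(R_0)\leq K(1+B)$. Proposition \ref{prop-grad} gives
$$
\Gamma:=\sup_{\Omega\times[2R_0^2,t]}|\nabla\beta(v)|\leq\exp\exp\exp\big(K(1+B)\big).
$$
Let $x\in\Ob$ and $r=\min\{R_0,(1+\Gamma)^{-1}\}$. We apply Lemma \ref{lem-local}-(1) to $u$ in $Q_r(x,t)$, with $a=\nabla\beta(v)$. Using \eqref{mass}, we find
\begin{equation}\label{ubound}
u(x,t)\leq Cr^{-n}M\leq K(1+\Gamma)^n.
\end{equation}
After enlarging $K$, this is \eqref{main}. The last assertion of the theorem follows from \eqref{basic} and the continuation criterion. \qed

\subsection{Proof of Theorem \ref{thm-local}}
Suppose that $x_*$ is not a blow-up point of $v$. Then there are $\rho\in(0,1)$ and $\Lambda>0$ such that $v\leq\Lambda$ on $\Omega_{4\rho}(x_*)\times(0,\Tm)$. Set $B=\beta(\Lambda)$ and $R=\min\{\rho,R_0\}$.

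Choose $\xi\in C_c^\infty(B_{4\rho}(x_*))$ with $0\leq\xi\leq1$ and $\xi=1$ on $B_{3\rho}(x_*)$. Testing the signal equation with $\xi^2v$ gives
$$
\frac\tau2\frac{\dd}{\dd t}\int_\Omega\xi^2v^2+\frac12\int_\Omega\xi^2|\nabla v|^2\leq2\Lambda^2\int_\Omega|\nabla\xi|^2+BM.
$$
For $x_0\in\Ob\cap B_{2\rho}(x_*)$ and $t_0\in[2R^2,\Tm)$, the cylinder $Q_R(z_0)$ is $B$-admissible. The last inequality, together with $v\leq\Lambda$ and \eqref{mass}, bounds $E(R)$ independently of $z_0$. By Proposition \ref{prop-grad}, $\nabla\beta(v)$ is bounded on $\Omega_{2\rho}(x_*)\times[2R^2,\Tm)$. Arguing as for \eqref{ubound}, with $R$ in place of $R_0$, we see that $u$ is bounded on $\Omega_\rho(x_*)\times[3R^2,\Tm)$. Thus $x_*$ is not a blow-up point of $u$.

Conversely, suppose that $u\leq\Lambda$ on $\Omega_{2\rho}(x_*)\times(0,\Tm)$. By \eqref{G1} and the semigroup property, there is a constant $C_\rho$ such that $G(t,x,y)\leq C_\rho$ for all $t>0$ whenever $|x-y|\geq\rho$. We use \eqref{duh} with $s=0$ and split the source into its parts inside and outside $\Omega_{2\rho}(x_*)$. This gives
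$$
v\leq\|v_0\|_\infty+\chi\Lambda+\chi C_\rho M\qquad\text{on }\Omega_\rho(x_*)\times(0,\Tm).
$$
Thus $x_*$ is not a blow-up point of $v$. \qed

\subsection{Proof of Corollary \ref{cor-rate}}
Here $\beta(s)=s$ and $\Tm=T<\infty$. We first recall the usual lower bound for the growth of $u$. Fix $t<T$ and let $N=N(t)$. Suppose that $s\in(t,T)$, $s-t\leq1$, and that $\|u\|_\infty\leq2N$ on $[t,s]$. Then \eqref{basic} gives $\|\nabla v\|_\infty\leq KN$ on $[t,s]$. Duhamel's formula for $u$ and \eqref{G2} yield
$$
\|u(s)\|_\infty\leq N+KN^2(s-t)^{\frac12}.
$$
We may assume that $K\geq1$. By continuity, $\|u(s)\|_\infty\leq2N$ for all $s<T$ with $0\leq s-t\leq(2KN)^{-2}$. Since $u$ is unbounded as $s\uparrow T$, we must have $T-t>(2KN)^{-2}$, that is,
$$
N(t)\geq\frac1{2K}(T-t)^{-\frac12}.
$$
The function $B(t)=\sup_{s\leq t}\|v(s)\|_\infty$ is nondecreasing, so \eqref{main} gives
$$
N(t)\leq1+\exp\exp\exp\big(K(1+B(t))\big).
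$$
Combining the two bounds and taking logarithms three times proves the corollary. \qed

\subsection{Proof of Corollary \ref{cor-global}}
Since $\beta$ is nondecreasing, \eqref{basic} gives $B(t)\leq\beta(KN(t))$. Suppose that $N(t)\to\infty$ as $t\uparrow\Tm$. Then \eqref{main} and the growth assumption on $\beta$ imply
$$
\ln\ln\ln\big(N(t)-1\big)\leq K\big(1+\beta(KN(t))\big)=o\big(\ln\ln\ln N(t)\big)\qquad\text{as }t\uparrow\Tm,
$$
which is impossible. The nondecreasing function $N$ is therefore bounded. The conclusion follows from \eqref{basic} and the continuation criterion. \qed

\appendix
\section{Proof of Lemma \ref{lem-local}}

We use the local maximum principle for conormal problems, obtained by Moser iteration; see \cite[Chapter VI]{Lie}. Let $d>0$, $\lambda\geq1$ and $0<r\leq1$. Let $h\geq0$ be a bounded weak subsolution of
$$
\partial_th\leq\dv(d\nabla h-ha)+b\cdot\nabla h+ch\quad\text{in }Q_r,\qquad(d\nabla h-ha)\cdot\nu\leq0\quad\text{on }\partial\Omega\cap B_r(x_0),
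$$
where $r|a|+r|b|+r^2|c|\leq\lambda$. Then
\begin{equation}\label{moser}
\sup_{Q_{r/2}}h\leq C(n,\Omega,d,\lambda)\,r^{-n-2}\iint_{Q_r}h.
\end{equation}

Part (1) follows by applying \eqref{moser} to the positive and negative parts of $w$.

For part (2), local parabolic regularity shows that $w$ is smooth in $Q_r$, up to $\partial\Omega\cap B_r(x_0)$. The function $k=|\nabla w|^2+w^2$ satisfies
$$
\tau\partial_tk-\Delta k=-2|D^2w|^2-4|\nabla w|^2-2w^2\leq0.
$$
Since $\partial_\nu w=0$, we have $\partial_\nu|\nabla w|^2\leq C_\Omega|\nabla w|^2$ on the boundary, where $C_\Omega\geq0$ depends only on the curvature of $\partial\Omega$ \cite[Lemma 4.2]{MS}. Hence $\partial_\nu k\leq C_\Omega k$.

Choose $\psi\in C^2(\Ob)$ with $\partial_\nu\psi=-C_\Omega$ on $\partial\Omega$, and put $h=\ee^\psi k$. Then $\partial_\nu h\leq0$ on $\partial\Omega\cap B_r(x_0)$, and
$$
\tau\partial_th\leq\Delta h-2\nabla\psi\cdot\nabla h+\big(|\nabla\psi|^2-\Delta\psi\big)h\quad\text{in }Q_r.
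$$
Since $\psi$ depends only on $\Omega$, estimate \eqref{moser} for $h$ gives the claim. \qed

\begin{thebibliography}{99}

\bibitem{BBTW} N. Bellomo, A. Bellouquid, Y. Tao and M. Winkler, Toward a mathematical theory of Keller--Segel models of pattern formation in biological tissues, Math. Models Methods Appl. Sci. \textbf{25} (2015), 1663--1763.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. \textbf{35} (1982), 771--831.

\bibitem{Cao} X. Cao, An interpolation inequality and its application in Keller--Segel model, arXiv preprint, 2017.

\bibitem{GZ} H. Gajewski and K. Zacharias, Global behaviour of a reaction-diffusion system modelling chemotaxis, Math. Nachr. \textbf{195} (1998), 77--114.

\bibitem{GH} M. Giaquinta and S. Hildebrandt, A priori estimates for harmonic mappings, J. Reine Angew. Math. \textbf{336} (1982), 124--164.

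\bibitem{GHW} A. Giorgini, J.-N. He and H. Wu, On a thermodynamically consistent diffuse-interface model for incompressible two-phase flows with chemotaxis and mass transport, arXiv preprint, December 2025.

\bibitem{GSC} P. Gyrya and L. Saloff-Coste, \emph{Neumann and Dirichlet Heat Kernels in Inner Uniform Domains}, Ast\'erisque \textbf{336}, 2011.

\bibitem{Hor} D. Horstmann, From 1970 until present: the Keller--Segel model in chemotaxis and its consequences I, Jahresber. Deutsch. Math.-Verein. \textbf{105} (2003), 103--165.

\bibitem{KS} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. \textbf{26} (1970), 399--415.

\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{LZ} K. Lin and W. Zhang, Finite-time blow-up criterion for the fully parabolic Keller--Segel system in higher dimension, arXiv:2612.01090.

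\bibitem{MS} N. Mizoguchi and Ph. Souplet, Nondegeneracy of blow-up points for the parabolic Keller--Segel system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 851--875.

\bibitem{MY} M. Mizukami and T. Yokota, A unified method for boundedness in fully parabolic chemotaxis systems with signal-dependent sensitivity, Math. Nachr. \textbf{290} (2017), 2648--2660.

\bibitem{Mora} X. Mora, Semilinear parabolic problems define semiflows on $C^k$ spaces, Trans. Amer. Math. Soc. \textbf{278} (1983), 21--55.

\bibitem{NSS} T. Nagai, T. Senba and T. Suzuki, Chemotactic collapse in a parabolic system of mathematical biology, Hiroshima Math. J. \textbf{30} (2000), 463--497.

\bibitem{NSY} T. Nagai, T. Senba and K. Yoshida, Application of the Trudinger--Moser inequality to a parabolic system of chemotaxis, Funkcial. Ekvac. \textbf{40} (1997), 411--433.

\bibitem{Post} K. Post, \emph{A System of Non-linear Partial Differential Equations Modeling Chemotaxis with Sensitivity Functions}, Dissertation, Humboldt-Universit\"at zu Berlin, 1999.

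\bibitem{RSS} E. Rocca, G. Schimperna and A. Signori, On a Cahn--Hilliard--Keller--Segel model with generalized logistic source describing tumor growth, J. Differential Equations \textbf{343} (2023), 530--578.

\bibitem{SWY1} F. Shi, W. Wang and G. Yang, Global regularity for the chemotaxis--Stokes system with signal consumption in $\R^3$, arXiv:2609.35204.

\bibitem{SWY2} F. Shi, W. Wang and G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.

\bibitem{TaoT} T. Tao, Quantitative bounds for critically bounded solutions to the Navier--Stokes equations, Proc. Sympos. Pure Math. \textbf{104} (2021), 149--193.

\bibitem{TaoY} Y. Tao, Boundedness in a chemotaxis model with oxygen consumption by bacteria, J. Math. Anal. Appl. \textbf{381} (2011), 521--529.

\bibitem{W10} M. Winkler, Absence of collapse in a parabolic chemotaxis system with signal-dependent sensitivity, Math. Nachr. \textbf{283} (2010), 1664--1673.

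\bibitem{W13} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system, J. Math. Pures Appl. \textbf{100} (2013), 748--767.

\end{thebibliography}

\end{document}
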